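\documentclass[11pt]{article}
\usepackage[plain]{fullpage}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{thm-restate}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{The Griggs--Yeh conjecture for maximum degree at least 90}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $L(2,1)$-labelling gives integer labels to the vertices of a graph, so that labels differ by at least two on adjacent vertices and are distinct on vertices at distance two. Griggs and Yeh conjectured in 1992 that the labels $0,\ldots,\Delta^2$ suffice for every graph of maximum degree $\Delta\geq 2$. Havet, Reed, and Sereni proved this by probabilistic methods when $\Delta$ is larger than roughly $10^{69}$.

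We prove the conjecture for every $\Delta\geq 90$. We also obtain a Reed-type bound valid for every degree: the span needed is at most $\frac34\Delta^2+\frac14\omega(G^2)+O(\Delta)$.

Our proofs use no probability. We move a single unlabelled vertex through the graph until it reveals a large clique of $G^2$, and we then show that such a clique cannot prevent the labelling from being completed.
\end{abstract}

\section{Introduction}

An \emph{$L(2,1)$-labelling} of a finite simple graph $G$ is a function $c:V(G)\to\{0,1,2,\ldots\}$ such that $|c(u)-c(v)|\geq 2$ when $u$ and $v$ are adjacent, and $c(u)\neq c(v)$ when they are at distance two. We let $\lambda(G)$ be the least possible value of the largest label. The notion comes from frequency assignment, where nearby transmitters need distinct channels and very close ones need well-separated channels.

Such a labelling is in particular a proper colouring of the \emph{square} $G^2$, in which two vertices are adjacent if they are at distance at most two in $G$. If $G$ has maximum degree $\Delta$, then $G^2$ can be coloured greedily with $\Delta^2+1$ colours. For labellings, each neighbour excludes two more values, and the greedy argument only gives $\lambda(G)\leq\Delta^2+2\Delta$. Griggs and Yeh predicted that these additional constraints cost nothing.

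\begin{conjecture}[Griggs and Yeh~\cite{GY}]\label{conj}
Every graph $G$ of maximum degree $\Delta\geq2$ satisfies $\lambda(G)\leq\Delta^2$.
\end{conjecture}

The bound is attained by the $5$-cycle, the Petersen graph, and the Hoffman--Singleton graph. The conjecture has been verified for many classes, starting with graphs of diameter two~\cite{GY}, and we refer to the survey of Cranston~\cite{Cra} for background. For arbitrary graphs, progress has been of two kinds.

\subsection*{Bounds for every degree}

Chang and Kuo~\cite{CK} proved that $\lambda(G)\leq\Delta^2+\Delta$ by assigning the labels in increasing order. Kr\'al' and \v{S}krekovski~\cite{KS} saved one label, and Gon\c{c}alves saved another.

\begin{theorem}[Gon\c{c}alves~\cite{Gon}]\label{thm:gon}
Every graph $G$ of maximum degree $\Delta\geq3$ satisfies $\lambda(G)\leq\Delta^2+\Delta-2$.
\end{theorem}

\subsection*{Bounds for large degree}

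Havet, Reed, and Sereni combined a probabilistic argument with a study of the large cliques of $G^2$, and obtained the following.

\begin{theorem}[Havet, Reed, Sereni~\cite{HRS}]\label{thm:hrs}
There is a constant $\Delta_0$ such that every graph $G$ of maximum degree $\Delta\geq\Delta_0$ satisfies $\lambda(G)\leq\Delta^2$.
\end{theorem}

Their proof requires $\Delta_0$ to be about $10^{69}$.

\subsection*{Our contributions}

We show that one may take $\Delta_0=90$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Every graph $G$ of maximum degree $\Delta\geq90$ satisfies $\lambda(G)\leq\Delta^2$.
\end{restatable}

Together with Theorem~\ref{thm:gon}, this gives $\lambda(G)\leq\Delta^2+87$ for every graph. We do not settle Conjecture~\ref{conj} for $3\leq\Delta\leq89$. However, the first half of our proof needs no assumption on the degree, and it yields a bound in terms of the clique number of the square.

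\begin{theorem}\label{thm:reed}
Let $G$ be a graph of maximum degree $\Delta\geq2$, and let $k=\max\{\omega(G^2),3\Delta+3\}$. Then
\[
\lambda(G)\leq\left\lceil\frac{3\Delta^2+6\Delta+k+2}{4}\right\rceil .
\]
\end{theorem}

In particular, when $\Delta\geq10$, the square of a counterexample to Conjecture~\ref{conj} must contain a clique on at least $\Delta^2-6\Delta-1$ vertices.

\subsubsection*{Finding a clique}

We group the labels into triples and consider an extremal labelling of all vertices but one. This is the partition method of Lov\'asz~\cite{Lov}, Catlin~\cite{Cat}, and Mozhan~\cite{Moz}. We use it in the form recently given by Murff and Arsiwalla~\cite{MA}, who proved that $\chi\leq\lceil\frac34(\Delta+1)+\frac14\omega\rceil$ for every graph. The idea of first minimising the use of one colour per group is theirs, as are the exchange, transfer, and return arguments and the double count producing a clique.

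We reprove these steps for labellings, where constraints also run between different triples. We strengthen them in two ways: we allow all exchange sequences that use each cell (defined below) at most once, rather than a fixed tree of them, and we add weights to the double count.

\subsubsection*{Ruling it out}

For ordinary colourings, a large clique is a genuine obstruction. Here, the unlabelled vertex has at most $\Delta^2$ other vertices within distance two, so some label is absent around it. This label can only be excluded by a neighbour holding a consecutive label.

A very large clique of $G^2$ induces in $G$ either very few edges, or almost as many as the degrees allow. In the first case, we show that the offending neighbours can be relabelled. In the second, each offending neighbour is at distance two from many vertices of the clique, and forces more labels to be absent around them. A discharging argument shows that these labels cannot all be excluded.

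Section~\ref{sec:prelim} introduces our two relabelling operations. We find the clique and prove Theorem~\ref{thm:reed} in Section~\ref{sec:clique}, and we prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ has maximum degree $\Delta\geq2$. The words \emph{neighbour}, \emph{adjacent}, and \emph{distance} always refer to $G$. Two distinct vertices are \emph{close} if they are at distance at most two. The only colouring result we use is the following case of Brooks' theorem~\cite{Bro}: every connected $3$-regular graph other than $K_4$ is $3$-colourable.

\subsection{States, parts, and cells}

Fix an integer $N\geq10$. The \emph{labels} are $0,\ldots,N-1$. A \emph{labelling} of a set $X\subseteq V(G)$ assigns labels to $X$ subject to the $L(2,1)$ constraints, distances being measured in $G$. We assume from now on that $V(G)$ has no labelling, and we fix an inclusion-minimal set $U$ with no labelling. A \emph{state} consists of a vertex $y\in U$, called its \emph{hole}, and a labelling of $U\setminus\{y\}$.

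A vertex $u$ with label $c$ \emph{forbids} $c$ for every vertex close to $u$, and it also forbids $c-1$ and $c+1$ for every neighbour of $u$. Every label is forbidden for the hole, and there are at most $\Delta^2+2\Delta$ pairs $(u,l)$ such that $u$ forbids $l$ for the hole. Hence,
\begin{equation}\label{eq:multi}
\text{at most $\Delta^2+2\Delta-N$ labels are forbidden for the hole by more than one vertex.}
\end{equation}

Let $m=\lfloor(N-4)/3\rfloor$. For $r\in\{0,1,2\}$ and $0\leq j<m$, we say that the label $r(m+2)+j$ is \emph{regular}, has \emph{level} $r$, and belongs to \emph{part} $j$. The other labels are \emph{special}, and there are at most six of them. Two consecutive regular labels have the same level and belong to consecutive parts. Each special label is consecutive to at most one regular label. A labelled vertex inherits these terms from its label.

Given a state, a vertex $v$, and a part $j$, a \emph{contact} of $(v,j)$ is a labelled vertex $u\neq v$ that forbids a label of part $j$ for $v$. It then forbids exactly one such label. A regular vertex $u$ is a contact of $(v,j)$ if and only if it lies in part $j$ and is close to $v$, or it lies in part $j\pm1$ and is adjacent to $v$. In both cases, the forbidden label has the level of $u$.

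The \emph{conflict graph} $\Gamma$ of a state is defined on the labelled vertices by joining each regular vertex $v$, say in part $j$, to all contacts of $(v,j)$. If a component of $\Gamma$ has only regular vertices, we may keep their parts and redistribute their levels according to any proper $3$-colouring of this component. This gives a state with the same conflict graph. A \emph{cell} is a component of $\Gamma$ that is a triangle of regular vertices.

A state is \emph{minimum} if it lexicographically minimises, over all states,
\[
\big(\text{number of special vertices},\ \text{number of vertices of level $0$},\ |E(\Gamma)|\big).
\]
If $y$ is the hole, then $(y,j)$ has at least three contacts for every part $j$. We say that $j$ is \emph{tight} if there are exactly three. By~\eqref{eq:multi}, every state has at least
\[
f=m-(\Delta^2+2\Delta-N)
\]
tight parts.

\subsection{Exchanges and transfers}

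The next two lemmas are adapted from~\cite[Lemmas 3.1 and 3.2]{MA}.

\begin{lemma}\label{lem:exchange}
Consider a minimum state with hole $y$, and a tight part $j$. Then the contacts of $(y,j)$ form a cell $A$. For each $a\in A$, unlabelling $a$ and placing $y$ in part $j$ at the level of $a$ gives a minimum state. In this state $(A\setminus\{a\})\cup\{y\}$ is a cell, and the other components of the conflict graph are unchanged.
\end{lemma}

\begin{proof}
Let $\Gamma^+$ be obtained from $\Gamma$ by adding $y$ and joining it to the three contacts. These forbid three distinct labels. So, for any contact $a$, we obtain a state by unlabelling $a$ and giving $y$ the label of part $j$ that $a$ was forbidding.

The vertex $a$ is regular, as otherwise the number of special vertices has decreased. Thus $y$ has taken the level of $a$, and the first two minimised quantities are unchanged. The new conflict graph is $\Gamma^+-a$, so $a$ has degree at most three in $\Gamma^+$ by minimality. As $a$ is now the hole, its former part has at least three contacts, so this degree is exactly three. Hence the new state is minimum, the former part of $a$ is tight, and adding $a$ back gives the same graph $\Gamma^+$.

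Repeating this along paths of $\Gamma^+$, we see that the component of $y$ in $\Gamma^+$ is $3$-regular and contains no special vertex. A proper $3$-colouring of it would give a labelling of $U$. By Brooks' theorem this component is $K_4$, and the statement follows.
\end{proof}

We call this operation an \emph{exchange} in $A$, \emph{ejecting} $a$.

\begin{lemma}\label{lem:transfer}
In a minimum state, let $v$ be a vertex lying in a cell, and let $j$ be a part such that all contacts of $(v,j)$ lie in cells. Then there is a cell $A$ such that every vertex of $A\setminus\{v\}$ is a contact of $(v,j)$.
\end{lemma}

\begin{proof}
Otherwise, choose in each cell a vertex other than $v$ that is not a contact of $(v,j)$. Permute the levels inside the cells so that the chosen vertices have level $1$ and $v$ has level $0$. This preserves the number of vertices of each level. We may now move $v$ to level $1$ of part $j$, which contradicts minimality.
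\end{proof}

\section{Finding a large clique in the square}\label{sec:clique}

We now explore the states obtained from a fixed minimum state by exchanges. In Subsection~\ref{subsec:visit} we show that the holes able to enter a given cell are pairwise close. In Subsection~\ref{subsec:count} we show that some cell can be entered by many holes.

\subsection{Visitors of a cell}\label{subsec:visit}

Fix a minimum state, and call its cells \emph{original}. By Lemma~\ref{lem:exchange}, we can follow each cell through a sequence of exchanges. We write $A^\sigma$ for the cell of the resulting state $\sigma$ that corresponds to the original cell $A$. Labelled vertices lying in no cell keep their labels throughout.

A state is \emph{reachable} if it is obtained from the fixed one by a sequence of exchanges, possibly empty, that uses each cell at most once. In a reachable state $\sigma$, at least two vertices of $A$ have never moved. Consequently, for any two reachable states $\sigma,\tau$ and any original cell $A$,
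\begin{equation}\label{eq:share}
\text{some vertex belongs to both $A^\sigma$ and $A^\tau$, with the same label.}
\end{equation}

We say that $(y,j)$ \emph{visits} $A$ if, in some reachable state $\sigma$ with hole $y$, the set of contacts of $(y,j)$ is $A^\sigma$. Then $y$ is a \emph{visitor} of $A$. An original cell is \emph{active} if it has a visitor.

Let $R$ be the set of holes of reachable states. Every active cell is used in some sequence as above: when it is visited, either it has already been used, or we can use it next. At the step where it is used, any of its three original vertices can be ejected. Thus $R$ consists of the initial hole and the vertices of the active cells, and
\begin{equation}\label{eq:R}
|R|=1+3\cdot(\text{number of active cells}).
\end{equation}
After any sequence of exchanges, every vertex of $R$ other than the hole lies in a cell.

\begin{lemma}\label{lem:return}
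Let $A$ be an original cell.
\begin{enumerate}[label=$(\roman*)$]
\item If $(y,j)$ visits $A$, then it visits no other cell, and $A^\tau$ contains a contact of $(y,j)$ for every reachable state $\tau$.
\item Let $\tau$ be reachable, or obtained from a reachable state by one more exchange in the cell corresponding to $A$. If $(y,j)$ visits $A$, and if $y$ is neither the hole of $\tau$ nor in $A^\tau$, then all three vertices of $A^\tau$ are contacts of $(y,j)$.
\item The visitors of $A$ are pairwise close.
\item If, in a reachable state $\sigma$ with hole $y$, two distinct tight parts both have $A^\sigma$ as their set of contacts, then every other visitor of $A$ is adjacent to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item $(i)$ follows from~\eqref{eq:share}, since whether a given vertex is a contact of $(y,j)$ depends only on its label.

For $(ii)$, let $\sigma$ be a state witnessing the visit. The state $\tau$ is minimum, and $y$ lies in one of its cells. No vertex outside the cells is a contact of $(y,j)$ in $\sigma$, so the same holds in $\tau$. For every original cell $C\neq A$, the conclusion of~\eqref{eq:share} holds for $C$. The vertex it provides is distinct from $y$ and is not a contact of $(y,j)$. The cell given by Lemma~\ref{lem:transfer} must therefore be $A^\tau$.

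For $(iii)$, let $(y,j)$ visit $A$ in $\sigma$, and let $(y',j')$ visit $A$, where $y'\neq y$. If $y'\in A^\sigma$, then $y'$ is close to $y$. Otherwise, perform an exchange in $A^\sigma$ placing $y$ in part $j$. By $(ii)$, the vertex $y$ becomes a contact of $(y',j')$, so it is close to $y'$.

For $(iv)$, each vertex of $A^\sigma$ lies outside one of the two parts, so it is adjacent to $y$. For a visitor $y'\notin A^\sigma$, the previous argument shows that $y$ is a contact of $(y',j')$ in whichever of the two parts it is placed. One of them differs from $j'$, so $y$ and $y'$ are adjacent.
\end{proof}

\subsection{A weighted double count}\label{subsec:count}

Let $F=3f$, and assume that $F\geq3\Delta+3$. For each $y\in R$, choose a reachable state with hole $y$, and $f$ tight parts of this state. This defines $f$ \emph{chosen visits} by $y$. For an active cell $A$, let $v(A)$ be the number of chosen visits to $A$, and let
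\[
s(A)=\max\{0,\,1-v(A)/F\}.
\]
A vertex is \emph{attached} to $A$ if it is adjacent to two vertices of the original cell $A$ that have at most six common neighbours in $G$. At most $18$ vertices are attached to $A$. For $y\in R$, let $\rho(y)$ be the sum of $s(A)/6$ over the active cells $A$ to which $y$ is attached. These weights will only matter in Subsection~\ref{subsec:core}.

\begin{lemma}\label{lem:clique}
There is a set $K\subseteq R$ of pairwise close vertices such that $\sum_{y\in K}(1-\rho(y))>F$. In particular, $|K|>F$.
\end{lemma}

\begin{proof}
Let each $y\in R$ send $s(A)/6$ to every active cell $A$ to which it is attached, and $\max\{0,1-\rho(y)\}/f$ along each of its chosen visits. Each vertex sends at least $1$. By~\eqref{eq:R}, some active cell $A$ receives more than $3$.

If $v(A)\leq F$, then $A$ receives at most $3s(A)+v(A)/f=3$. Hence $v(A)>F\geq3\Delta+3$ and $s(A)=0$. A vertex makes at most three chosen visits to $A$, because a regular contact of $(y,j)$ lies in part $j-1$, $j$, or $j+1$. If some vertex made two, Lemma~\ref{lem:return}$(iv)$ would give $v(A)\leq3(\Delta+1)$. So every vertex makes at most one. By Lemma~\ref{lem:return}$(iii)$, we may take for $K$ the set of visitors $y$ of $A$ with $\rho(y)<1$.
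\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reed}]
Take $N=\lceil(3\Delta^2+6\Delta+k+6)/4\rceil$, which is at least $10$. Since $3m\geq N-6$, we have $F\geq4N-6-3\Delta^2-6\Delta\geq k$. If $V(G)$ had no labelling, Lemma~\ref{lem:clique} would give a clique of $G^2$ on more than $k$ vertices. Hence $\lambda(G)\leq N-1$.
\end{proof}

\section{Ruling out the large clique}\label{sec:main}

In Subsections~\ref{subsec:setup} to~\ref{subsec:discharge}, we assume that $G$ is $\Delta$-regular, that $\Delta\geq90$, and that $N=\Delta^2+1$. We still assume that $V(G)$ has no labelling. Let $M=\Delta^2-6\Delta-2$. Then $F\geq M\geq3\Delta+3$, and we fix a set $K$ given by Lemma~\ref{lem:clique}. Writing $x=N-|K|$, we have
\begin{equation}\label{eq:x}
0\leq x\leq6\Delta+2\qquad\text{and}\qquad\sum_{y\in K}\rho(y)<|K|-M=6\Delta+3-x.
\end{equation}

In Subsection~\ref{subsec:setup} we split the proof into two cases, according to the number of edges in $G[K]$. The sparse case is handled in Subsection~\ref{subsec:sparse}, and the dense case in Subsections~\ref{subsec:core} and~\ref{subsec:discharge}.

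\subsection{A base state and two cases}\label{subsec:setup}

Among the reachable states whose hole belongs to $K$, let $\pi$ be one obtained with the fewest exchanges, and let $y_0$ be its hole. Unless another state is specified, labels and parts now refer to $\pi$. Let $B$ be the set of labels not used on $K\setminus\{y_0\}$, so that $|B|=x+1$.

Let $Y$ be the set of vertices of $K$ lying in a cell of $\pi$ that
\begin{itemize}[noitemsep]
\item is the set of contacts of a tight part,
\item was not used in the sequence leading to $\pi$, and
\item contains no neighbour of $y_0$.
\end{itemize}
By the last condition, such a cell is contained in the tight part in question. So, for $y\in Y$, unlabelling $y$ and giving its label to $y_0$ is an exchange. It yields a reachable state $\pi^y$ with hole $y$. Note that $y$ is at distance exactly two from $y_0$, that the neighbours of $y$ have the same labels in $\pi$ and $\pi^y$, and that $B$ is also the set of labels not used on $K$ in $\pi^y$.

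\begin{lemma}\label{lem:Y}
We have $|K\setminus Y|\leq9\Delta$.
\end{lemma}

\begin{proof}
Every vertex of $K\setminus\{y_0\}$ lies in a cell, and is a contact of $(y_0,j)$, where $j$ is its own part. At most $2\Delta-1$ parts are not tight, and each contains at most three vertices of $K$. By the choice of $\pi$, no earlier hole of the sequence is in $K$, and no cell used before the last exchange originally met $K$. Hence the used cells contain at most two vertices of $K$. Finally, at most $3\Delta$ vertices lie in cells containing a neighbour of $y_0$. Counting $y_0$, we get $|K\setminus Y|\leq1+3(2\Delta-1)+2+3\Delta$.
\end{proof}

A \emph{short path} is a path of $G$ of length one or two. Exactly $\Delta^2$ short paths start at each vertex. For $y\in K$, every other vertex of $K$ ends one of them, so
\begin{equation}\label{eq:paths}
\text{at most $x$ short paths from $y$ end outside $K$.}
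\end{equation}
For $y\in K$, let $g(y)$ be the number of neighbours of $y$ outside $K$, and let $N_K(y)$ be the set of its neighbours in $K$. Let $\bar g$ be the average of $g$ over $K$, and let $\xi=x/\Delta$, so that $\xi\leq6.03$.

\begin{lemma}\label{lem:cases}
Either $g(y)\geq\Delta-5$ for every $y\in K$, or $\bar g\leq2.15\,\xi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:paths}, every $w\in K$ satisfies
\begin{equation}\label{eq:g}
g(w)+\sum_{u\in N_K(w)}g(u)\leq x.
\end{equation}
Let $y\in K$ minimise $g$, and let $\gamma=g(y)$. Then~\eqref{eq:g} gives $\gamma(\Delta+1-\gamma)\leq x$. As $7(\Delta-6)>6\Delta+2$, either $\gamma\geq\Delta-5$ and we are done, or $\gamma\leq6$. In the latter case, $\gamma\leq x/(\Delta-5)$.

We now sum $g$ over $K$, grouping the vertices according to the neighbour of $y$ through which they are reached. By~\eqref{eq:g}, a neighbour in $K$ accounts for at most $x$. A neighbour outside $K$ accounts for at most $(\Delta-1)\Delta$. Thus
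\[
\bar g\,|K|\leq\gamma+(\Delta-\gamma)x+\gamma(\Delta-1)\Delta=\Delta x+\gamma(|K|-\Delta).
\]
Since $|K|>\Delta(\Delta-6.03)$, we obtain $\bar g\leq\xi\left(\frac{\Delta}{\Delta-6.03}+\frac{\Delta}{\Delta-5}\right)\leq2.15\,\xi$.
\end{proof}

\subsection{Cliques inducing few edges}\label{subsec:sparse}

In the first case, the neighbours of $K$ must concentrate their labels around $B$. They then see many repeated labels, which allows us to relabel them.

\begin{lemma}\label{lem:sparse}
Some vertex $y\in K$ satisfies $g(y)<\Delta-5$.
\end{lemma}

\begin{proof}
Suppose not. For $y\in Y\cup\{y_0\}$, call a label of $B$ \emph{exposed} at $y$ if it appears on no vertex at distance exactly two from $y$. By~\eqref{eq:paths}, at least $|B|-(x-g(y))\geq\Delta-4$ labels are exposed at $y$. Since $y$ is the hole of $\pi^y$ or of $\pi$, for each such label $l$, some neighbour of $y$ has its label in $\{l-1,l,l+1\}$.

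Call a labelled vertex $z$ \emph{rigid} if at most nine labels are not forbidden for $z$ in $\pi$. Let $l$ be exposed at $y_0$. At most three neighbours of $y_0$ have their label in $\{l-1,l,l+1\}$, and we claim that one of them is rigid. Otherwise, we relabel them one after the other. For each, we pick a label that is not forbidden for it in $\pi$, is not in $\{l-1,l,l+1\}$, and differs by at least two from the labels already picked. The last two conditions exclude at most nine labels, so this is possible. Giving $l$ to $y_0$ then completes a labelling of $U$, which proves the claim. It follows that $y_0$ has at least $(\Delta-4)/3$ rigid neighbours.

By Lemma~\ref{lem:Y} and~\eqref{eq:x}, we have $|Y|\geq\Delta^2-15\Delta-1$. So at most $\Delta(\Delta-1)-|Y|\leq14\Delta+1$ paths of length two from $y_0$ end outside $Y$. Some rigid neighbour $z$ of $y_0$ is the middle vertex of at most $3(14\Delta+1)/(\Delta-4)<44$ of them. Hence $z$ has at least $\Delta-45\geq\Delta/2$ neighbours in $Y$.

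Give each label $c$ the weight $|B\cap\{c-1,c,c+1\}|$. Each weight is at most $3$, and the weights sum to at most $3|B|$. Give a path the weight of the label of its last vertex, or $0$ if this vertex is unlabelled. For each neighbour $y\in Y$ of $z$, the labels on the neighbours of $y$ have total weight at least $\Delta-4$, so the paths of the form $zyu$ have total weight at least $\Delta-7$.

For each label appearing on a vertex close to $z$, set aside one short path from $z$ ending with this label. The remaining short paths from $z$ have total weight at least $\Delta(\Delta-7)/2-3|B|$. Their number is thus at least
\[
\frac{\Delta(\Delta-7)}{6}-(6\Delta+3)\geq6\Delta .
\]
So at most $\Delta^2-6\Delta$ labels appear on vertices close to $z$, and at most $\Delta^2-4\Delta$ labels are forbidden for $z$. This contradicts the rigidity of $z$.
\end{proof}

\subsection{Cliques inducing many edges -- extracting a core}\label{subsec:core}

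By Lemmas~\ref{lem:cases} and~\ref{lem:sparse}, we now know that $\bar g\leq2.15\,\xi$.

An original cell $A$, and the corresponding cell $A^\pi$, are \emph{soft} if $A$ has a visitor in $K$ and $A^\pi$ is contained in a single part. We denote this part by $i_A$. A labelled vertex is \emph{fixed} if it lies in no soft cell of $\pi$. Every vertex of $Y$ lies in a soft cell, since $y_0$ is a visitor of its cell.

A neighbour of the hole that lies in a soft cell can usually be moved out of the way by permuting levels. This fails when the whole cell is adjacent to the hole, and we deal with that situation first. For a part $i$, let $\beta(i)$ be the number of labels of $B$ that are consecutive to a label of part $i$. Then
\begin{equation}\label{eq:beta}
\beta(i)\leq6\qquad\text{and}\qquad\sum_i\beta(i)\leq2(x+1).
\end{equation}
For each soft cell $A$, choose two distinct vertices $a_A,a'_A\in A\cap A^\pi$. We say that $A$ \emph{covers} a vertex $y\in Y$ if $\beta(i_A)\geq1$ and $y$ is adjacent to all three vertices of $A^\pi$. We say that $A$ is \emph{thin} if $a_A$ and $a'_A$ have at most $\beta(i_A)$ common neighbours.

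\begin{lemma}\label{lem:thin}
At most $38\Delta-4x$ vertices of $Y$ are covered by a thin cell.
\end{lemma}

\begin{proof}
For a thin cell $A$, let $\ell(A)$ be the number of vertices $y\in K$ such that $(y,i_A)$ visits $A$. We first show that
\[
v(A)\leq\ell(A)+x+20.
\]
As $A$ has a visitor in $K$, it has at most $x$ visitors outside $K$, by Lemma~\ref{lem:return}$(iii)$ and~\eqref{eq:paths}. So at most $\ell(A)+x$ pairs of the form $(y,i_A)$ visit $A$. Suppose that $(y,j)$ visits $A$ with $j\neq i_A$. Then $j=i_A\pm1$ by Lemma~\ref{lem:return}$(i)$. By Lemma~\ref{lem:return}$(ii)$, either $y=y_0$, or $y\in A^\pi$, or $y$ is a common neighbour of $a_A$ and $a_A'$. This leaves at most $2(1+3+6)=20$ pairs, as required.

Let $n$ be the number of pairs $(y,A)$ such that $A$ is thin and covers $y$. In each such pair, $y$ is attached to $A$. By~\eqref{eq:x}, the sum of $s(A)$ over these pairs is therefore at most $6(6\Delta+3-x)$. Each cell $A$ occurs in at most $\beta(i_A)$ pairs. Moreover, for each part $i$, Lemma~\ref{lem:return}$(i)$ shows that the sum of $\ell(A)$ over the thin cells with $i_A=i$ is at most $|K|$. Summing the inequality $1\leq s(A)+v(A)/M$ over the pairs and using~\eqref{eq:beta}, we get
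\[
n\leq6(6\Delta+3-x)+\frac{2(x+1)|K|}{M}+\frac{n(x+20)}{M}.
\]
As $|K|=M+6\Delta+3-x$, this reads
\[
n\left(1-\frac{x+20}{M}\right)\leq36\Delta+20-4x+\frac{2(x+1)(6\Delta+3-x)}{M}.
\]
If $n>38\Delta-4x$, it follows that
\begin{align*}
(2\Delta-20)M&<(38\Delta-4x)(x+20)+2(x+1)(6\Delta+3-x)\\
&\leq(9.5\Delta+20)^2+\tfrac12(6\Delta+4)^2\leq119\Delta^2 .
\end{align*}
This is impossible, since $2\Delta-20\geq160$ and $M\geq0.9\Delta^2$.
\end{proof}

Let $S$ be obtained from $Y$ by removing the vertices covered by a thin cell, as well as the vertex $a_A$ for every soft cell $A$ with $\beta(i_A)\geq1$. The vertices of $K$ lying in a given part belong to a single cell. Hence, by~\eqref{eq:beta}, the second operation removes at most $2(x+1)$ vertices. With Lemmas~\ref{lem:Y} and~\ref{lem:thin}, we obtain
\begin{equation}\label{eq:S}
|K\setminus S|\leq47\Delta+2-2x.
\end{equation}

The set $S$ still induces many edges. To see this, we note that $K$ approximately satisfies the matrix identity of Moore graphs~\cite{HS}, and we argue as in the expander mixing lemma~\cite{AC}.

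\begin{lemma}\label{lem:core}
There is a non-empty set $S^*\subseteq S$ such that $G[S^*]$ has minimum degree at least $14$.
\end{lemma}

\begin{proof}
Let $Q$ be the adjacency matrix of $G$. For distinct $u,v$, the entry $(Q^2+Q)_{uv}$ counts the short paths from $u$ to $v$. Every $u\in K$ is the hole of some state, so it is close to at least $N-2\Delta$ vertices. Hence the submatrix of $Q^2+Q$ indexed by $K$ equals $(\Delta-1)I+J+E$, where $J$ is the all-ones matrix, and $E$ is symmetric and non-negative with row sums at most $2\Delta-1$.

Let $\varphi$ be a unit vector supported on $K$ whose entries sum to zero, and let $\theta=\varphi^{\mathsf T}Q\varphi$. Then
\[
\theta^2+\theta\leq\|Q\varphi\|^2+\theta=\varphi^{\mathsf T}(Q^2+Q)\varphi\leq3\Delta-2 .
\]
Thus $\theta\geq-\mu$, where $\mu=\sqrt{3\Delta}+\frac12\leq0.19\Delta$.

Let $t=|K\setminus S|/|K|$ and $\alpha=1-t$. By~\eqref{eq:S}, we have $t\leq(47.1-2\xi)/(\Delta-\xi)<1$. The vector $\psi=\one_S-\alpha\one_K$ has sum zero and satisfies $\|\psi\|^2=t|S|$. We also have $\one_S^{\mathsf T}Q\one_K\geq\Delta|S|-\bar g|K|$ and $\one_K^{\mathsf T}Q\one_K=(\Delta-\bar g)|K|$. The average degree of $G[S]$ is therefore
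\begin{align*}
\frac{\psi^{\mathsf T}Q\psi+2\alpha\,\one_S^{\mathsf T}Q\one_K-\alpha^2\,\one_K^{\mathsf T}Q\one_K}{|S|}
&\geq-\mu t+2\alpha\Delta-2\bar g-\alpha(\Delta-\bar g)\\
&=\Delta-\bar g-t(\Delta+\bar g+\mu).
\end{align*}
Now
\[
\frac{\Delta+\bar g+\mu}{\Delta-\xi}\leq1.19+\frac{3.34\,\xi}{\Delta-\xi}\leq1.19+0.04\,\xi,
\]
so the average degree is at least
\[
90-2.15\,\xi-(47.1-2\xi)(1.19+0.04\,\xi)=33.951-1.654\,\xi+0.08\,\xi^2 .
\]
This is decreasing on $[0,6.03]$ and exceeds $26$ at $\xi=6.03$. Repeatedly deleting a vertex of degree at most $13$ keeps the average degree above $26$, and ends with the desired set.
\end{proof}

\subsection{Cliques inducing many edges -- discharging}\label{subsec:discharge}

Fix $S^*$ as in Lemma~\ref{lem:core}. A \emph{block} is either a part, seen as a set of three labels, or the singleton of a special label. The blocks partition the $N$ labels.

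Let $y\in S^*$. For each soft cell $A$ covering $y$, we \emph{discard} the paths $y\,a_A\,w$ such that $w\neq y$ is a common neighbour of $a_A$ and $a'_A$. All other short paths from $y$ are \emph{retained}. We make three observations.
\begin{itemize}
\item No cell covering $y$ is thin. So at least $q(y)$ paths are discarded, where $q(y)$ is the sum of $\beta(i_A)$ over the cells $A$ covering $y$.
\item Every vertex close to $y$ ends a retained path, since $y\,a'_A\,w$ is retained whenever $y\,a_A\,w$ is discarded.
\item By the definition of $S$, every path $y\,y'\,w$ with $y'\in S^*$ is retained.
\end{itemize}
For a block $b$, let $h_b(y)$ be the number of retained paths from $y$ whose last vertex has a label of $b$ in $\pi^y$. We define
\[
\eps_b(y)=\max\{0,h_b(y)-|b|\}\qquad\text{and}\qquad\eps(y)=\sum_b\eps_b(y).
\]
The block $b$ is \emph{deficient} at $y$ if $h_b(y)<|b|$. A \emph{request} is a pair $(y,l)$ such that $y\in S^*$, the label $l$ belongs to a block deficient at $y$, and some fixed neighbour of $y$ has label $l-1$ or $l+1$. For each request we select one such neighbour, called its \emph{witness}.

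We count the requests in two ways.

\begin{lemma}\label{lem:many}
Every $y\in S^*$ belongs to at least $1+\eps(y)$ requests.
\end{lemma}

\begin{proof}
We work in $\pi^y$. Since $\sum_bh_b(y)\leq N-1-q(y)$, the sum of $|b|-h_b(y)$ over the deficient blocks is at least $1+q(y)+\eps(y)$. So the deficient blocks contain at least this many labels that appear on no vertex close to $y$. These labels all belong to $B$. At most $q(y)$ of them are consecutive to a label of a part $i_A$ such that $A$ covers $y$. Let $l$ be any of the others. We show that $(y,l)$ is a request.

Suppose not. Then every neighbour of $y$ with label $l-1$ or $l+1$ lies in a soft cell $A$. We have $\beta(i_A)\geq1$ because $l\in B$, and $A$ does not cover $y$ by the choice of $l$. Hence, in $\pi^y$, this cell contains a vertex not adjacent to $y$. (If it is the cell from which $y$ was ejected, take $y_0$.) Swap the labels of this vertex and of the neighbour.

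There are at most two swaps to perform. They take place in different parts, neither of which contains $l$. Afterwards no vertex forbids $l$ for $y$, so $U$ has a labelling, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
There are at most $\sum_{y\in S^*}\big(\frac67+\eps(y)\big)$ requests.
\end{lemma}

\begin{proof}
Each request will send a charge of at least $1$ to pairs $(y,b)$, where $y\in S^*$ and $b$ is a block. Say that a block \emph{borders} a part $i$ if it contains a label consecutive to a label of part $i$. The blocks bordering $i$ have total size at most six.

Let $(y',l)$ be a request with witness $z$, and let $b_z$ be the block containing the label of $z$. As $z$ is fixed, it is not in $S^*$. So $y\,y'\,z$ is a retained path for every neighbour $y\in S^*$ of $y'$.

\begin{description}
\item[Case 1:] \textit{$z$ is special.}

The request sends $\frac1{14}$ to $(y,b_z)$ for each neighbour $y\in S^*$ of $y'$. It sends at least $1$ in total.

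\item[Case 2:] \textit{$z$ is regular, in part $i$.}

Call a neighbour $y\in S^*$ of $y'$ \emph{masked} if it has a neighbour whose label is in a block bordering $i$.

We claim that $h_{b_z}(y)\geq4$ if $y$ is not masked. In $\pi^y$, all contacts of $(y,i)$ then lie in part $i$, and $z$ is one of them. If there were exactly three, they would form a cell by Lemma~\ref{lem:exchange}. This cell would not be the one containing $y_0$, as $z$ is fixed. It would thus be a cell of $\pi$ contained in part $i$ and having $y\in K$ as a visitor. It would then be soft, contradicting that $z$ is fixed. So there are at least four contacts, and each ends a retained path from $y$. This proves the claim.

Next, let $y$ be masked because of its neighbour $u$. We have $u\neq y'$, since otherwise $y'$ and $z$ would be joined in the conflict graph of $\pi$, and $z$ would lie in the soft cell of $y'$. Hence $y'\,y\,u$ is a retained path, and $u$ has the same label in $\pi$ and $\pi^{y'}$. The number of masked vertices is therefore at most the sum of $h_b(y')$ over the blocks $b$ bordering $i$.

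One of these blocks contains $l$ and is deficient at $y'$. So this sum is at most $5+\sum_b\eps_b(y')$, where $b$ ranges over the same blocks. Furthermore, at most one part bordering $i$ satisfies $\eps_b(y')>0$. Let
\[
\eps'_b(y')=\begin{cases}\max\{0,\eps_b(y')-1\}&\text{if $b$ is a part,}\\ \eps_b(y')&\text{otherwise.}\end{cases}
\]
Then there are at most $6+\sum_b\eps'_b(y')$ masked vertices.

The request sends $\frac18$ to $(y,b_z)$ for each neighbour $y\in S^*$ of $y'$ that is not masked. It also sends $\frac18\eps'_b(y')$ to $(y',b)$ for each block $b$ bordering $i$. It sends at least $(14-6)/8=1$ in total.
\end{description}

Let us now bound the charge received by a pair $(y,b)$, writing $e=\eps_b(y)$. Each charge coming from a request of another vertex $y'$ corresponds to a path $y\,y'\,z$ counted by $h_b(y)$. Such a path corresponds to at most two requests, because $l$ is consecutive to the label of $z$. The remaining charge comes from requests $(y,l)$ whose witness lies in a part bordered by $b$. These send a positive amount only if $e>0$, in which case $b$ is not deficient at $y$ and $l\notin b$.

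Suppose that $b$ is a part. If $e=0$, then $(y,b)$ receives nothing, by the claim of Case~2. Otherwise, $b$ borders at most two parts, and each of them leaves at most three choices for $l$. So $(y,b)$ receives at most
\[
\frac{2(3+e)}{8}+\frac{6(e-1)}{8}=e .
\]
Suppose now that $b$ consists of a special label. It borders at most one part, which leaves at most five choices for $l$. So $(y,b)$ receives at most
\[
\frac{2(1+e)}{14}+\frac{5e}{8}\leq\frac17+e .
\]
There are at most six special labels, and the result follows by summing over all pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It only remains to put the previous steps together.

\mainthm*

\begin{proof}
Every graph of maximum degree $\Delta$ is a subgraph of a finite $\Delta$-regular graph, and $\lambda$ does not increase when passing to a subgraph. We may thus assume that $G$ is $\Delta$-regular.

Suppose that $V(G)$ has no labelling with $N=\Delta^2+1$ labels, and let $K$ be given by Lemma~\ref{lem:clique}. By Lemma~\ref{lem:sparse}, the second outcome of Lemma~\ref{lem:cases} holds. Lemma~\ref{lem:core} then provides a non-empty set $S^*$, for which Lemmas~\ref{lem:many} and~\ref{lem:few} give
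\[
\sum_{y\in S^*}\big(1+\eps(y)\big)\leq\sum_{y\in S^*}\Big(\frac67+\eps(y)\Big),
\]
a contradiction.
\end{proof}

\end{document}
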